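\documentclass[11pt,letterpaper]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.5in},centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[The sparseness exponents $2/5$ and $1/2$]{A short route to the sparseness exponents $\frac25$ and $\frac12$ in the Navier--Stokes regularity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bradshaw, Farhat and Gruji\'c compared two scales of sparseness for the super-level sets of the vorticity components: an \emph{a priori} scale $\|\omega\|_\infty^{-2/5}$, and a scale of order $\|\omega\|_\infty^{-1/2}$ at which sparseness excludes blow-up. We give short proofs. The \emph{a priori} bound is one integration by parts. The regularity criterion holds because, soon after an escape time, one of the super-level sets contains a whole ball. This follows from Duhamel's formula in the frame of a fluid particle, without analyticity or harmonic measure. The constant in the original criterion is defined through a local existence theorem that claims it is absolute. That claim is false, and our unconditional criterion has an explicit logarithm in the constant. We also prove the original wording for every constant that has the defining property.
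\end{abstract}

\maketitle

\section{Prologue}

An incompressible fluid filling $\mathbb R^3$, with unit viscosity and no external force, obeys the Navier--Stokes equations
\[
 \partial_t u+(u\cdot\nabla)u=\Delta u-\nabla p,\qquad \nabla\cdot u=0,
\]
and its vorticity $\omega=\curl u$ satisfies
\begin{equation}\label{vort}
 \partial_t\omega+(u\cdot\nabla)\omega=\Delta\omega+(\omega\cdot\nabla)u .
\end{equation}
The classical conditions for regularity, such as $\omega\in L^1_tL^\infty_x$ \cite{BKM}, are invariant under the scaling $u\mapsto\mu u(\mu x,\mu^2t)$. Leray's energy bound \cite{Le} is not. Bradshaw, Farhat and Gruji\'c \cite{BFG} proposed to measure this `scaling gap' through the geometry of the six sets
\[
 V^{j,\pm}_\tau=\bigl\{x\in\mathbb R^3:\ \pm\omega_j(x,\tau)>\lambda\|\omega(\tau)\|_\infty\bigr\},\qquad j=1,2,3 .
\]
Here $0<\lambda<1$ and, as in \cite{BFG}, $\|\omega\|_\infty=\max_j\|\omega_j\|_\infty$. We say that $V^{j,\pm}_\tau$ is \emph{selected at $x_0$} if $\pm\omega_j(x_0,\tau)=\max_k|\omega_k(x_0,\tau)|$.

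\begin{definition}[\cite{Gr13,BFG}]
Let $0<\delta<1$. An open set is \emph{3D $\delta$-sparse around $x_0$ at scale $\rho$} if it occupies at most the fraction $\delta$ of the volume of $B(x_0,\rho)$. It is \emph{1D $\delta$-sparse} there if it occupies at most the fraction $\delta$ of the length of some diameter of that ball.
\end{definition}

The vorticity belongs to the class $Z_\alpha$ when, around every point, the selected set is 3D sparse at a scale comparable to $\|\omega\|_\infty^{-\alpha}$. An $L^1$ bound on $\omega$ gives $\alpha=\frac13$. The main result of \cite{BFG} has two parts, which we cite by their numbers in the arXiv version.

(I) An \emph{a priori} bound: the vorticity of a Leray solution lies in $Z_{2/5}$ whenever it is bounded and large \cite[Theorem 26]{BFG}. This is the `algebraic reduction' of the gap.

(II) A regularity criterion: 1D sparseness below a scale of order $\|\omega\|_\infty^{-1/2}$, at one suitable time, excludes blow-up \cite[Theorem 19]{BFG}.

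The original proof of (II) follows Gruji\'c \cite{Gr13}. It complexifies the equations, and then uses the harmonic measure maximum principle and Solynin's extremal theorem for slit discs. Recent work still takes this route \cite{Gr26}. The closest simplification is due to Albritton and Bradshaw \cite{AB}, who replaced complex analysis by the decay of sparse data under the heat flow. Their theorem concerns the velocity and 3D sparseness with a small ratio, so it does not contain (II). They also question whether (I) improves on the energy bound in a meaningful sense, a matter we do not address.

All of these arguments use sparseness to push the norm down. We show instead that the vorticity is nearly constant on balls of the relevant size. A super-level set then contains such a ball, and so it is not sparse there in any direction or with any ratio. No measure has to be estimated. A footnote in \cite{AB} already observes that a gradient bound limits sparseness. Working in the frame of a fluid particle is also a familiar device (see, e.g., \cite{Va}), and our bound on velocity increments is a version of the logarithmic estimates in \cite{Yu,BKM}. For (I) we keep the test function idea of \cite{BFG}, which goes back to \cite{IKX,FGL}, and reduce the argument to one inequality.

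The scope of the results is as follows. Part (I) is proved in full in Theorem~\ref{apriori}. The statement of (II) contains a constant $c(M)$, defined by an analyticity theorem \cite[Theorem 10]{BFG} which asserts that it is independent of the solution. No such constant exists (Proposition~\ref{noconst}). Theorem~\ref{crit} therefore proves (II) in two forms: unconditionally, for every constant exceeding an explicit logarithm, and in the original wording, for every constant that has the analyticity property for the solution at hand. \emph{We do not prove (II) with an absolute constant.} The argument in \cite{BFG} does not establish that version either, and we do not know whether it is true. Remark~\ref{grad} shows that both exponents hold without a logarithm if $\omega$ is replaced by $\nabla u$.

\section{Local-in-time oscillation of the vorticity in $L^\infty$}

In this section and the next, the solution is as in \cite[Theorem 19]{BFG}: $\omega\in C([0,T^*),L^\infty)$, $\omega_0\in L^2$, and $u$ is given by the Biot--Savart law. We call $T^*<\infty$ a \emph{blow-up time} if $\|\omega(\tau)\|_\infty$ is unbounded as $\tau\uparrow T^*$.

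We use the following textbook facts. On compact subintervals of $(0,T^*)$ the velocity is smooth and bounded, together with all its derivatives. The norm $\|u(\tau)\|_2$, which may be infinite, is nonincreasing. Finally,
\begin{equation}\label{enst}
 \|\nabla u\|_2=\|\omega\|_2,\qquad
 \frac{d}{d\tau}\|\omega\|_2^2\le2\int(\omega\cdot\nabla)u\cdot\omega\le C\|\omega\|_\infty\|\omega\|_2^2 .
\end{equation}
Throughout, $C$ denotes absolute constants and $G_\sigma$ is the kernel of $e^{\sigma\Delta}$.

\begin{lemma}\label{frame}
Let $0<t<s<T^*$ and $s-t\le r^2$. Suppose that for all $\tau\in[t,s]$ and $x,y\in\mathbb R^3$,
\begin{equation}\label{incr}
 \|\omega(\tau)\|_\infty\le W,\qquad |u(x,\tau)-u(y,\tau)|\le L\,(|x-y|+r).
\end{equation}
Then, for all $j$, all $x$, and $|a|\le r$,
\begin{align}
 \|\omega(s)\|_\infty&\le\|\omega(t)\|_\infty+CWLr^2,\label{sup}\\
 |\omega_j(x+a,s)-\omega_j(x,s)|&\le\frac{|a|}{\sqrt{s-t}}\,\|\omega(t)\|_\infty+CWLr^2.\label{osc}
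\end{align}
\end{lemma}

\begin{proof}
Let $X'(\tau)=u(X(\tau),\tau)$ with $X(s)=x$, and put
\[
 w(y,\tau)=\omega(X(\tau)+y,\tau),\qquad v(y,\tau)=u(X(\tau)+y,\tau)-u(X(\tau),\tau).
\]
Both fields are divergence free, so \eqref{vort} becomes $\partial_\tau w-\Delta w=\curl(v\times w)$. By \eqref{incr}, $|v\times w|\le CWL(|y|+r)$. For $|a|\le r$, Duhamel's formula gives
\begin{align*}
 \bigl|w(a,s)-\bigl(e^{(s-t)\Delta}w(t)\bigr)(a)\bigr|
 &\le CWL\int_0^{r^2}\!\!\int|\nabla G_\sigma(z)|\,(|z|+2r)\,dz\,d\sigma\\
 &\le CWL\int_0^{r^2}\bigl(1+r\sigma^{-1/2}\bigr)\,d\sigma\le CWLr^2 .
\end{align*}
Now $w(a,s)=\omega(x+a,s)$. Each component of $e^{(s-t)\Delta}w(t)$ is bounded by $\|\omega(t)\|_\infty$ and has Lipschitz constant at most $(s-t)^{-1/2}\|\omega(t)\|_\infty$. Both claims follow.
\end{proof}

For $t\in(0,T^*)$ with $A=\|\omega(t)\|_\infty>0$, define the scale-invariant number
\[
 \Lambda(t)=\log\Bigl(e+\min\bigl\{A^{-1/4}\|\omega(t)\|_2,\ A^{1/4}\|u(t)\|_2\bigr\}\Bigr)\in[1,\infty).
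\]

\begin{theorem}\label{local}
For each $\varepsilon\in(0,1)$ there is $C_\varepsilon\ge e$ with the following property. Let $c\ge C_\varepsilon\Lambda(t)$ and $r=(cA)^{-1/2}$, and let $t<s\le t+r^2$ with $s<T^*$. Then $\|\omega(s)\|_\infty\le2A$. If also $s\ge t+r^2/4$, then
\[
 |\omega_j(x+a,s)-\omega_j(x,s)|\le\varepsilon A\qquad\text{for all $j$, all $x$, and }|a|\le\varepsilon r/4 .
\]
\end{theorem}

\begin{proof}
Rescale so that $A=1$. Then $r^2=1/c<1$. Write $\Lambda=\Lambda(t)$ and $R=e^{2\Lambda}$, and suppose for the moment that $\|\omega\|_\infty\le2$ on $[t,s]$. On this interval, \eqref{enst} and the energy inequality give $\min\{\|\nabla u\|_2,\|u\|_2\}\le Ce^\Lambda$. Hence
\[
 \|\nabla e^{R\Delta}u\|_\infty\le C\min\bigl\{R^{-3/4}\|\nabla u\|_2,\ R^{-5/4}\|u\|_2\bigr\}\le C .
\]
Integrating the identity $\partial_\sigma e^{\sigma\Delta}u=-\curl e^{\sigma\Delta}\omega$ over $(0,r^2)$ and over $(r^2,R)$, we obtain
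\[
 \|u-e^{r^2\Delta}u\|_\infty\le C\int_0^{r^2}\frac{d\sigma}{\sqrt\sigma}\le Cr,\qquad
 \|\nabla e^{r^2\Delta}u\|_\infty\le C+C\int_{r^2}^R\frac{d\sigma}{\sigma}\le C(\Lambda+\log c).
\]
So \eqref{incr} holds with $W=2$ and $L=C(\Lambda+\log c)$. The error term in Lemma~\ref{frame} is then at most
\[
 C\,\frac{\Lambda+\log c}{c}\le C\,\frac{1+\log C_\varepsilon}{C_\varepsilon}\le\frac\varepsilon2,
\]
provided $C_\varepsilon$ is large. By \eqref{sup}, $\|\omega(s)\|_\infty\le\frac32$. Since $\|\omega(\cdot)\|_\infty$ is continuous, it never reaches $2$ in the stated range of times, which justifies our supposition. The second claim is now \eqref{osc}.
\end{proof}

\section{Super-level sets of the vorticity components: a regularity criterion}

\begin{definition}[\cite{BFG}]
We call $t\in(0,T^*)$ an \emph{escape time} if $\|\omega(\cdot)\|_\infty$ stays strictly above $\|\omega(t)\|_\infty$ throughout $(t,T^*)$.
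\end{definition}

The parameters used in \cite{BFG} are $\lambda=\frac1{2M}$ and, for 1D sparseness, $\delta=(3/4)^{1/3}$, where
\[
 M=1+\frac{h^*}{2(1-h^*)},\qquad h^*=\frac2\pi\arcsin q,\qquad q=\frac{1-(3/4)^{2/3}}{1+(3/4)^{2/3}} .
\]
Since $h^*\le q<\frac1{10}$, we have $1<M<1+\frac1{18}$.

\begin{theorem}\label{crit}
For each $\lambda\in(0,1)$ there is $K_\lambda$ with the following property. Let $t$ be an escape time, $A=\|\omega(t)\|_\infty$, $c>0$, and let $s<T^*$ satisfy
\[
 t+\frac1{4cA}\le s\le t+\frac1{cA}.
\]
Assume one of the following:
\begin{enumerate}
\item[(a)] $c\ge K_\lambda\Lambda(t)$;
\item[(b)] $\lambda=\frac1{2M}$, and the components of $\omega(s)$ extend holomorphically, with modulus at most $MA$, to $\{x+iy\in\mathbb C^3:\ |y|<\sqrt{(s-t)/c}\}$.
\end{enumerate}
Suppose that for every $x_0$ a set $V_s^{j,\pm}$ selected at $x_0$ is 1D or 3D $\delta$-sparse around $x_0$, for some $\delta<1$ and at some scale
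\[
 0<\rho\le\rho_0:=\frac1{2c\,\|\omega(s)\|_\infty^{1/2}} .
\]
Then $T^*$ is not a blow-up time.
\end{theorem}

Case (a) is the unconditional criterion. Condition (b) is the property that defines $c(M)$ in \cite{BFG}, so case (b) contains the original statement. The two cases are proved independently.

\begin{proof}
Let $W=\|\omega(s)\|_\infty$ and $\varepsilon=(1-\lambda)/2$. Since $t$ is an escape time, $W>A$. We can therefore choose $x_0$ so that every pair $(j,\pm)$ selected at $x_0$ satisfies
\[
 \pm\omega_j(x_0,s)>\max\{A,(1-\varepsilon)W\}.
\]
We show that $B(x_0,\rho_0)\subset V_s^{j,\pm}$, which contradicts sparseness around $x_0$.

(a) Take $K_\lambda=\max\{C_\varepsilon,4\varepsilon^{-2}\}$. With $r=(cA)^{-1/2}$ we have $\rho_0\le r/(2\sqrt c)\le\varepsilon r/4$. By Theorem~\ref{local}, on $B(x_0,\rho_0)$,
\[
 \pm\omega_j(\cdot,s)>(1-\varepsilon)W-\varepsilon A\ge\lambda W .
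\]

(b) Note that $\rho_0\le\sqrt{(s-t)/c}$. For a unit vector $d$, the function $g(z)=MA\mp\operatorname{Re}\omega_j(x_0+zd,s)$ is nonnegative and harmonic in the strip $|\operatorname{Im}z|<\rho_0$. Harnack's inequality on discs of radius $\rho_0$ gives $|\nabla g|\le2g/\rho_0$ on the real axis. Hence $g\le e^2g(0)<e^2(M-1)A$ on $[-\rho_0,\rho_0]$. As $d$ is arbitrary and $W\le MA$, on $B(x_0,\rho_0)$ we have
\[
 \pm\omega_j(\cdot,s)>\Bigl(1-\frac{e^2-1}{18}\Bigr)A>\frac A2\ge\frac W{2M}.\qedhere
\]
\end{proof}

\begin{remark}
In case (a) the proof allows the larger radius $\frac{1-\lambda}8(cW)^{-1/2}$. For a solution of finite energy, $\Lambda(t)\le\log(e+\|u_0\|_2W^{1/4})$. Taking $c=K_\lambda\Lambda(t)$, we see that sparseness is needed only at the scale
\[
 \frac{\kappa_\lambda}{\bigl(W\log(e+\|u_0\|_2W^{1/4})\bigr)^{1/2}},\qquad W=\|\omega(s)\|_\infty,
\]
where $\kappa_\lambda>0$ depends only on $\lambda$. For large $W$ this exceeds every scale $c_0W^{-\alpha}$ with $\alpha>\frac12$, so the threshold exponent is still $\frac12$.
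\end{remark}

\section{Super-level sets of the vorticity components: an a priori bound}

The equations enter this section only through the energy inequality.

\begin{theorem}\label{apriori}
Let $\lambda,\delta\in(0,1)$ satisfy $(1+\lambda)\delta>1$. Let $u$ be a Leray solution, and let $\tau$ be any time at which $0<\|\omega(\tau)\|_\infty<\infty$. Then all six sets $V_\tau^{j,\pm}$ are 3D $\delta$-sparse around every point at every scale
\[
 r\ge C(\lambda,\delta)\,\|u_0\|_2^{2/5}\,\|\omega(\tau)\|_\infty^{-2/5}.
\]
\end{theorem}

The choice $\lambda=\frac1{2M}$, $\delta=\frac34$ is allowed because $M<\frac32$. It gives \cite[Theorem 26]{BFG}, without the restriction $r\le1$ imposed there.

\begin{proof}
Write $W=\|\omega(\tau)\|_\infty$, $V=V_\tau^{j,\pm}$ and $B_r=B(x_0,r)$. Fix $\theta>1$ with $\theta^3<(1+\lambda)\delta$. Rescale a fixed smooth cutoff to get $\phi$ with $\mathbf 1_{B_r}\le\phi\le\mathbf 1_{B_{\theta r}}$ and $\|\nabla\phi\|_2=C(\theta)r^{1/2}$. Since $\pm\omega_j\ge W\bigl((1+\lambda)\mathbf 1_V-1\bigr)$,
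\[
 W\bigl((1+\lambda)|V\cap B_r|-\theta^3|B_r|\bigr)
 \le\pm\int\omega_j\phi=\pm\int(u\times\nabla\phi)_j\le C(\theta)\,r^{1/2}\|u_0\|_2 .
\]
If $|V\cap B_r|>\delta|B_r|$, the left side exceeds $\bigl((1+\lambda)\delta-\theta^3\bigr)W|B_r|$. This forces $r<C(\lambda,\delta)(\|u_0\|_2/W)^{2/5}$.
\end{proof}

\section{Epilogue}

The proofs are now complete. It remains to explain why the constant in (II) needed separate treatment. The next statement contradicts \cite[Theorem 10]{BFG}, already on the real domain.

\begin{proposition}\label{noconst}
There are no constants $M,c>0$ such that every solution with $0\ne\omega_0\in L^2\cap L^\infty$ satisfies $\|\omega(\tau)\|_\infty\le M\|\omega_0\|_\infty$ for $0\le\tau\le1/(c\|\omega_0\|_\infty)$.
\end{proposition}

\begin{proof}
Kim and Jeong \cite[Proposition 4.1]{KJ} construct smooth, compactly supported initial vorticities with $\|\omega_0^{(m)}\|_\infty\le1$, axisymmetric without swirl, and times $T_m\to0$, such that the global smooth Euler solutions satisfy $\sup_{[0,T_m]}\|\omega^{(m)}\|_\infty\to\infty$. Fix $m$ so that $T_m<1/c$ and this supremum exceeds $M$.

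If an Euler solution lies in $C([0,T],H^3(\mathbb R^3))$, then the Navier--Stokes solutions $u^\nu$ with the same datum exist on $[0,T]$ for small viscosity $\nu$ and converge to it in that space \cite{Ma}. Their vorticities thus converge uniformly. So $\sup_{[0,T_m]}\|\curl u^\nu\|_\infty>M$ for some $\nu>0$. The field $\nu^{-1/2}u^\nu(\sqrt\nu\,x,\tau)$ solves the equations with unit viscosity, and its vorticity has the same supremum at each time. It violates the proposed bound.
\end{proof}

The step that fails in \cite{BFG} is the inequality $\int|f|(1+|x|)^{-4}\,dx\le C\|f\|_{BMO}$ for decaying $f$. The compactly supported functions $\log^+(R/|x|)$ all have the same $BMO$ norm, while the integral grows like $\log R$. In our argument, $\Lambda(t)$ accounts for this contribution of the large scales to $\nabla u$.

\begin{remark}\label{grad}
For the entries of $\nabla u$, both exponents hold without a logarithm. The proof of Theorem~\ref{apriori} applies as it stands, since $\int\phi\,\partial_ku_j=-\int u_j\,\partial_k\phi$.

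For the criterion, let $T^*$ be a blow-up time. There are times $s$ arbitrarily close to $T^*$ at which $L=\|\nabla u(s)\|_\infty$ is the maximum of $\|\nabla u\|_\infty$ over $[s-1/L,s]\subset(0,T^*)$. Indeed, the first time after $T^*/2$ at which a large level is reached has this property. Rescale so that $L=1$. For $0<|a|\le1$, apply \eqref{osc} with $r=|a|^{1/3}$ and $t=s-r^2$ to get
\[
 |\omega_j(x+a,s)-\omega_j(x,s)|\le C|a|^{2/3}.
\]
The interior Schauder estimate for $\Delta u=-\curl\omega$, applied to $u-u(x_0)$ on each ball $B(x_0,1)$, gives $\|\nabla u(s)\|_{C^{2/3}}\le C$. As in Theorem~\ref{crit}, the super-level set selected at a near-maximum point of $\nabla u(s)$ contains a ball about that point. In the original variables its radius is $\kappa_\lambda\|\nabla u(s)\|_\infty^{-1/2}$, with $\kappa_\lambda>0$ depending only on $\lambda$. So 1D sparseness of the selected sets around every point, below this scale and at one such time, excludes blow-up.
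\end{remark}

\end{document}
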